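\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\poly}{poly}

\title{Learning confidence sets of optimal volume under arbitrary distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How small a region can an efficient algorithm find that holds a given fraction of an unknown distribution on $\R^d$? Gao, Shan, Srinivas and Vijayaraghavan find a set whose volume is within a factor $\exp(d^{1/2+o(1)})$ of the best ball, giving up an arbitrarily small constant $\eps$ in coverage. Against the best ellipsoid with axis ratio at most $\beta$, their factor is exponential in $d$.

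We show that no loss in volume is necessary. For all constants $\beta$ and $\eps$, and for every distribution, a polynomial-time algorithm finds a set that is no larger than the best such ellipsoid and loses at most $\eps$ in coverage. It runs in time $d^{\poly(\beta/\eps)}$. In time $\poly(d,\beta,1/\eps)$ we obtain a volume factor independent of $d$. Under a standard lattice assumption, factor one cannot be achieved in that time, even for balls. Our main tool is a version of the \emph{densifier} used in learning from satisfying assignments that tolerates any fraction of outliers.
\end{abstract}

\section{Introduction}

Finding a small set that carries a prescribed share of a probability distribution is a basic task in statistics. It underlies prediction regions, anomaly detection and Rousseeuw's minimum volume ellipsoid estimator~\cite{Rou85}. When the set is chosen from a class of bounded VC dimension, the statistical side of the problem is well understood~\cite{Pol97,SN06}. The computational side is harder, because volume is very sensitive in high dimension: a relative error $\eta$ in the radius of a ball in $\R^d$ costs a factor of about $e^{\eta d}$.

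Gao, Shan, Srinivas and Vijayaraghavan~\cite{GSSV25a} asked what volume factor can be achieved in polynomial time when nothing is assumed about the distribution. They observed that coreset methods~\cite{BHI02} find a ball within a factor $\exp(\widetilde O(d/\log d))$ of the best ball, and proved that finding a ball within $\exp(d^{1-\Omega(1)})$ is NP-hard. They also showed that an \emph{improper} algorithm, which outputs an ellipsoid, achieves $\exp(d^{1/2+o(1)})$. In~\cite{GSSV25b} they competed against ellipsoids of axis ratio at most $\beta$, obtaining a factor $O(\beta)^{\gamma d}$ while multiplying the uncovered mass by $O(1/\gamma)$. These are the best bounds we know of. They leave open how the factor of an improper algorithm must grow with the dimension.

\paragraph{This work: Densifiers in the presence of outliers.}
We show that the factor need not grow at all. The idea comes from the work of Canonne, De and Servedio~\cite{CDS20} on learning from satisfying assignments, which builds on De, Diakonikolas and Servedio~\cite{DDS15}. There the target is a quadratic region of exponentially small measure. One first runs a \emph{densifier}, which finds an envelope that contains most of the data and in which the target is no longer rare. Inside the envelope, an ordinary learner with additive error is enough.

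The best ellipsoid is also a quadratic region that is exponentially rare in any obvious envelope, and we follow the same two steps. The new difficulty is that only some of our samples lie in the target, and we are not told which.

\subsection{The learning framework}

Call an ellipsoid \emph{$\beta$-conditioned} if its longest axis is at most $\beta$ times its shortest. Balls are the case $\beta=1$. The learner receives $\delta,\eps,\beta$ and independent samples from an arbitrary distribution $\D$ on $\R^d$. It is \emph{$\Gamma$-competitive} if, for every $\beta$-conditioned ellipsoid $E^*$ with $\D(E^*)\ge\delta+\eps$, with probability at least $0.99$ its output $S$ satisfies
\[
\D(S)\ge\delta\qquad\text{and}\qquad \vol(S)\le\Gamma\cdot\vol(E^*).
\]

\subsection{Our results}

\noindent\textbf{A dimension-free factor.} Densification alone removes the dependence on $d$.

\begin{theorem}[Informal; see Theorem~\ref{thm:fast}]\label{thm:one}
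There is an $\exp(\poly(\beta/\eps))$-competitive algorithm with running time $\poly(d,\beta,1/\eps)$. For $\beta=1$ its output is an ellipsoid.
\end{theorem}

\noindent\textbf{Factor one.} Learning inside the envelope removes the remaining loss.

\begin{theorem}[Informal; see Theorem~\ref{thm:exact}]\label{thm:two}
There is a $1$-competitive algorithm with running time $d^{\poly(\beta/\eps)}$.
\end{theorem}

The running time of the first theorem cannot be combined with the factor of the second.

\begin{theorem}\label{thm:hard}
Under Assumption~\ref{ass}, which follows from the subexponential hardness of Learning With Errors, no $1$-competitive algorithm runs in time $\poly(d,1/\eps)$, even for $\beta=1$.
\end{theorem}

\noindent\textbf{Discussion.}
If $\D$ is uniform on a ball, no algorithm can achieve a factor below $\delta/(\delta+\eps)$, which tends to $1$ as $\eps\to0$. So Theorem~\ref{thm:two} gives the best factor that can hold for every constant $\eps$. For constant $\eps$, Theorem~\ref{thm:one} improves the $\exp(d^{1/2+o(1)})$ of~\cite{GSSV25a} to $O(1)$ with the same kind of output. For $\beta>1$ our sets are not ellipsoids, unlike those of~\cite{GSSV25b}, and their bound can be the better one when $\beta$ or $1/\eps$ is a power of $d$. We have not optimized any exponents.

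\subsection{Related work}

The densifiers of~\cite{DDS15,CDS20} treat a threshold function as a linear constraint on its coefficients, and feed uncovered samples to a mistake-bound learner. This requires every sample to be a true positive. We keep the linearization and the loop over uncovered samples, but the loop updates an ellipsoid of hypotheses rather than a single hypothesis.

Two devices in our densifier are taken from Charikar, Steinhardt and Valiant~\cite{CSV17}. One is to give each sample its own parameter inside a common ellipsoid of small trace. The other is to recenter at clusters of these parameters. Their guarantees need a spectral bound on the inliers. We have no such bound, and our target need not be identifiable.

For balls, our volume estimate (Lemma~\ref{lem:volume}) is a relative of Urysohn's inequality and of bounds on the Wills functional~\cite{Vit96}. Its proof uses a Gaussian shift, as in the usual proof of the dual Sudakov inequality~\cite{LT91}.

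Our second step uses one-sided polynomial approximation, as in reliable learning~\cite{KT14} and positive-unlabeled learning~\cite{LMZ25}. Such approximations were constructed for halfspaces in~\cite{DGJSV10} and for quadratic thresholds in~\cite{DKN10}. We need a version for the uniform measure on an ellipsoid, with degree polylogarithmic in the additive error.

\subsection{Our upper bound techniques}

\noindent\textbf{Densifying.}
We represent ellipsoids as level sets of Gaussian densities. In the natural parameters, containing a given point is a strongly convex constraint. Suppose we know the target parameter $\theta^*$ up to squared distance $s$. A convex program then finds a family of parameters whose ellipsoids together cover almost all inliers. The family is so thin that its union costs only a factor $\exp(O(\sqrt s))$ in volume.

Each covered inlier lies in two ellipsoids, the target and a member of the family. If their parameters are at squared distance much more than $\sqrt s$, then by strong convexity the point lies deep inside the ellipsoid at their midpoint. Such points remain covered when the ellipsoids are shrunk, and shrinking repays the factor $\exp(O(\sqrt s))$. So either we find a set \emph{smaller} than the target, or many samples point to $\theta^*$ with squared error $O(\sqrt s)$. In the second case we recenter and repeat. After $O(\log\log d)$ rounds, $s$ is a constant.

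\medskip\noindent\textbf{Learning inside the envelope.}
We now have an explicit ellipsoid whose volume is at most a constant times that of the target. The inliers outside it can be covered at negligible cost. Inside it, we bound the indicator of the target from above by a sum-of-squares polynomial of constant degree. A semidefinite program finds a polynomial that is at least as good, and a fractional knapsack rounds it to a set.

\subsection{Our lower bound techniques}

We encode an instance of agnostic halfspace learning in two thin shells of the uniform distribution on a ball. Random labels leave the distribution uniform. Labels that correlate with a halfspace make a slightly shifted ball heavier than its volume would suggest.

\section{Preliminaries}

\paragraph{Details of the model.}
We assume $d\ge2$. Samples are real vectors, and arithmetic has unit cost. A set is output as a membership procedure that obeys the same time bound as the learner. We treat explicit convex programs as solved exactly.\footnote{The ellipsoid method~\cite{GLS88} solves our programs with exponentially small error in the objective and the constraints. In Section~\ref{sec:dens} and in Lemma~\ref{lem:far}, this moves thresholds on $f_x$ by less than $1$ and affects only absolute constants. In Section~\ref{sec:round} it is absorbed in $\eps$.}

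\paragraph{Detailed theorem statements.}

\begin{theorem}\label{thm:fast}
There is an algorithm that uses $\poly(d,\beta,1/\eps)$ samples and time and is $\Gamma$-competitive with $\Gamma=\exp(O(\beta^{20}/\eps^{7}))$. For $\beta=1$ it outputs an ellipsoid, possibly a single point.
\end{theorem}

\begin{theorem}\label{thm:exact}
There is an algorithm that uses $d^{\poly(\beta/\eps)}$ samples and time and has the following guarantee. For every distribution $\D$ on $\R^d$ and every $\beta$-conditioned ellipsoid $E^*$ with $\D(E^*)\ge\delta+\eps$, with probability at least $0.99$ it outputs $S$ with $\D(S)\ge\delta$ and $\vol(S)\le\vol(E^*)$.
\end{theorem}

In the proofs we assume $\eps\le1/100$ and allow a loss of $O(\eps)$ in coverage. Dividing $\eps$ by a constant gives the statements above.

\subsection{A convex parametrization of ellipsoids}

A \emph{parameter} is a pair $\theta=(A,b)$, where $A$ is a symmetric $d\times d$ matrix and $b\in\R^d$. Its norm is given by $|\theta|^2=\|A\|_F^2+\|b\|^2$. If $A\succ0$, its \emph{center} is $c=A^{-1}b$, and we put
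\[
f_x(\theta)=\tfrac12\big[(x-c)^{\top}A(x-c)-\log\det A-d\big],\qquad E(\theta,t)=\{x: f_x(\theta)\le t\}.
\]
Otherwise $E(\theta,t)=\emptyset$. Let $V$ be the volume of a ball of radius $\sqrt d$.

\begin{fact}\label{fact:vol}
For all $\theta$ and $t$, we have $\vol E(\theta,t)\le e^tV$.
\end{fact}
\begin{proof}
If the set is nonempty, its volume is $V(\det A)^{-1/2}\big(1+(\log\det A+2t)/d\big)^{d/2}$. Now use $1+z\le e^z$.
\end{proof}

Throughout, we write
\[
L=2\beta^2,\qquad \Theta=\{\theta: I/L\preceq A\preceq LI\},\qquad \dist(\theta,\theta')^2=\|A-A'\|_F^2+\|c-c'\|^2 .
\]
The part of $f_x(\theta)$ that depends on $x$ is $\frac12x^\top Ax-b^\top x$, which is linear in $\theta$. Hence the remainder $\Br$ in
\begin{equation}\label{eq:breg}
f_x(\theta')=f_x(\theta)+\langle\nabla f_x(\theta),\theta'-\theta\rangle+\Br(\theta',\theta)
\end{equation}
does not depend on $x$.

\begin{fact}\label{fact:breg}
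Each $f_x$ is convex. If $A,A'$ have eigenvalues in $[1/(2L),2L]$ and $\theta'-\theta=(X,y)$, then
\begin{gather}
\frac{\dist(\theta,\theta')^2}{16L^2}\le\Br(\theta',\theta)\le\min\big\{L^2\dist(\theta,\theta')^2,\ L^2\|X\|_F^2+L\|y-Xc\|^2\big\},\label{eq:bounds}\\
f_x\Big(\frac{\theta+\theta'}2\Big)\le\frac{f_x(\theta)+f_x(\theta')}2-\frac{\dist(\theta,\theta')^2}{64L^2}.\label{eq:mid}
\end{gather}
\end{fact}
\begin{proof}
Taking $x=c$ in \eqref{eq:breg} gives
\[
\Br(\theta',\theta)=\tfrac12(c'-c)^\top A'(c'-c)+\tfrac12\big[\tr(A^{-1}X)-\log\det A'+\log\det A\big].
\]
By Taylor's theorem the second term is $\frac14\tr\big((\tilde A^{-1}X)^2\big)$ for some $\tilde A$ on the segment from $A$ to $A'$. Both terms are nonnegative, which gives convexity. The eigenvalue bounds and the identity $A'(c'-c)=y-Xc$ give \eqref{eq:bounds}. For \eqref{eq:mid}, expand $f_x(\theta)$ and $f_x(\theta')$ around the midpoint, average, and apply the lower bound in \eqref{eq:bounds} and the triangle inequality.
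\end{proof}

\subsection{Reduction to normalized targets}\label{sec:norm}

A target is \emph{normalized} if $E^*=E(\theta^*,0)$, where $\det A^*=1$, $(2/L)I\preceq A^*\preceq(L/2)I$ and $0\in E^*$. Every $\beta$-conditioned ellipsoid of volume $V$ that contains the origin has this form.

\begin{lemma}\label{lem:norm}
Suppose a procedure outputs a list of sets, each of volume at most $\Gamma e^{-\eps}V$. Suppose that for each normalized target, with probability $0.999$ some set in the list has $\D(S)\ge\D(E^*)-O(\eps)$. Then there is a $\Gamma$-competitive algorithm with polynomial overhead.
\end{lemma}
\begin{proof}
Draw $O(d/\eps^2)$ pilot samples, so that with high probability every ball has empirical mass within $\eps$ of its true mass, and so does $E^*$. Let $z$ be a pilot point in $E^*$, and let $\rho$ be its largest distance to a pilot point in $E^*$. The ball $B(z,\rho)$ has mass at least $\D(E^*)-2\eps$. If its volume is smaller than that of $E^*$, take it as the target instead.

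We include each pilot point as a candidate set of volume zero, which handles $\rho=0$. Otherwise the target has the volume of a ball of radius between $\rho/(2\beta)$ and $\rho$. Dilating it about its center, and increasing its volume by a factor at most $e^\eps$, we may assume that this radius is $\rho e^{-j\eps/d}$ for an integer $0\le j\le(d/\eps)\log(2\beta)$.

For each of the polynomially many choices of $(z,\rho,j)$, move $z$ to the origin, rescale this radius to $\sqrt d$, and run the procedure on fresh samples. One choice makes the target normalized. Finally, estimate the mass of every candidate to within $\eps$. Among the candidates with estimate at least $\delta+\eps$, return one whose volume bound, in the original scale, is smallest.
\end{proof}

\noindent\textbf{Further notation.} From now on the target is normalized and $x_1,\dots,x_n$ is the sample. The sample points in $E^*$ are the \emph{inliers}. For a random variable $Z$ we write $\|Z\|_r=(\E|Z|^r)^{1/r}$.

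\section{A densifier for ellipsoids under arbitrary distributions}\label{sec:dens}

Let $\Lambda=aL^6/\eps^4$ for a large absolute constant $a$. The main result of this section holds for every sample.

\begin{theorem}\label{thm:dens}
Given $x_1,\dots,x_n$, in time $\poly(n,d,\beta,1/\eps)$ one can compute at most $d$ sets of volume at most $V/2$, and at most $d$ parameters in $\Theta$, such that for every normalized target at least one of the following holds:
\begin{itemize}
\item[(a)] one of the sets contains all but $3\eps n$ of the inliers;
\item[(b)] one of the parameters $\theta_0$ satisfies $\dist(\theta_0,\theta^*)^2\le\Lambda^2/\eps$.
\end{itemize}
\end{theorem}

\subsection{Setup for the proof of Theorem~\ref{thm:dens}}

Fix a \emph{base} $\theta_0\in\Theta$ and a \emph{scale} $s\ge1$. Moving the origin to $c_0$ acts on parameters by the linear map $(A,b)\mapsto(A,b-Ac_0)$, which preserves $f$, $\Theta$ and $\dist$. So whenever we work at a base, we use coordinates in which $c_0=0$.

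Let $C$ be a positive semidefinite operator on the parameter space, and let $(X,y)$ be a centered Gaussian parameter with covariance $C$. Define
\[
\cC=\{C\succeq0:\ \tr C\le L^2s,\ \ \E[X^2]\preceq L^2I\}.
\]
This set is convex and contains $0$, since $\E[X^2]$ is linear in $C$. Our envelopes are the following unions of ellipsoids:
\begin{align*}
\Theta_0&=\{\theta\in\Theta:|\theta-\theta_0|^2\le L^2s\},\\
\cF(C)&=\{\theta\in\Theta_0:(\theta-\theta_0)(\theta-\theta_0)^\top\preceq C\},\\
S(C,\Delta)&=\textstyle\bigcup_{\theta\in\cF(C)}E(\theta,-\Delta).
\end{align*}
The set $S(C,\Delta)$ increases with $C$, and testing membership in it is a convex program.

Write $u^*=\theta^*-\theta_0=(A^*-A_0,A^*c^*)$ and $C^*=u^*u^{*\top}$. If $\dist(\theta_0,\theta^*)^2\le s$, then $|u^*|^2\le L^2s$ and $(A^*-A_0)^2\preceq L^2I$. Therefore
\begin{equation}\label{eq:truth}
C^*\in\cC,\qquad \theta^*\in\cF(C^*),\qquad E^*\subseteq S(C^*,0).
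\end{equation}

We need two lemmas. The first says that envelopes are small, and the second that they can be learned.

\begin{lemma}\label{lem:volume}
If $K\ge1$ and $C\in K\cC$, then $\vol S(C,\Delta)\le V\exp(22KL^4\sqrt s-\Delta)$.
\end{lemma}

\begin{lemma}\label{lem:cover}
There is a polynomial-time procedure $\mathsf{Cover}(K,\Delta)$, for $K\ge1$, that outputs $\widehat C\in(5K/\eps^2)\cC$ with the following property. For every $C\in K\cC$, at most $\eps n$ sample points lie in $S(C,\Delta)\setminus S(\widehat C,\Delta)$. The output has $\poly(d,\log(KLs/\eps))$ bits.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:dens} assuming Lemmas~\ref{lem:volume} and~\ref{lem:cover}}

Set
\[
K_1=5/\eps^2,\qquad K_2=25/\eps^4,\qquad \Delta=23K_2L^4\sqrt s,\qquad \rho^2=64L^2\Delta .
\]
One round at base $\theta_0$ and scale $s$ consists of three steps. All distances in them refer to $\dist$.
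\begin{enumerate}
\item Let $C_1=\mathsf{Cover}(1,0)$. For each $x_i\in S(C_1,0)$, find a \emph{witness} $\theta_i\in\cF(C_1)$ with $f_{x_i}(\theta_i)\le0$.
\item Let $C_2=\mathsf{Cover}(K_1,\Delta)$, and output the set $S(C_2,\Delta)$.
\item Call a witness \emph{popular} if more than $\eps n$ witnesses, counted with multiplicity, lie within $2\rho$ of it. Choose a maximal collection of popular witnesses at pairwise distances greater than $4\rho$. Round each one, within $\Theta$ and by distance at most $1$, to $\poly(d,\log(Ls))$ bits. These are the \emph{children} of $\theta_0$.
\end{enumerate}
Since $C_2\in K_2\cC$, Lemma~\ref{lem:volume} shows that the set in Step~2 has volume at most $V/2$. There are at most $1/\eps$ children, because the balls of radius $2\rho$ around the chosen witnesses are disjoint.

\begin{claim}\label{clm:round}
Suppose $\dist(\theta_0,\theta^*)^2\le s$. Then either $S(C_2,\Delta)$ contains all but $3\eps n$ inliers, or some child $\theta$ satisfies $\dist(\theta,\theta^*)^2\le\Lambda\sqrt s$.
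\end{claim}
\begin{proof}
Suppose first that more than $\eps n$ witnesses lie within $\rho$ of $\theta^*$. Each of them is popular, so some child lies within $5\rho+1\le6\rho$ of $\theta^*$. We have $36\rho^2\le\Lambda\sqrt s$ when $a$ is large enough.

Now suppose that at most $\eps n$ witnesses lie within $\rho$ of $\theta^*$. By \eqref{eq:truth} and Lemma~\ref{lem:cover}, at most $\eps n$ inliers have no witness. Let $x_i$ be an inlier whose witness is at distance more than $\rho$ from $\theta^*$. Both $f_{x_i}(\theta_i)$ and $f_{x_i}(\theta^*)$ are at most $0$, so \eqref{eq:mid} gives
\[
f_{x_i}\big((\theta_i+\theta^*)/2\big)\le-\Delta .
\]
Put $C'=(C_1+C^*)/2\in K_1\cC$. The midpoint belongs to $\cF(C')$, because $\Theta_0$ is convex and $\frac14(u+v)(u+v)^\top\preceq\frac12(uu^\top+vv^\top)$. Thus all but $2\eps n$ inliers lie in the single set $S(C',\Delta)$. By Lemma~\ref{lem:cover}, all but $3\eps n$ lie in $S(C_2,\Delta)$.
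\end{proof}

We now build a tree with root $(I,0)$. At depth $j$ we use the scale $s_j=\Lambda^2d^{2^{-j}}$, so that $s_{j+1}=\Lambda\sqrt{s_j}$. Since $0\in E^*$, we have $\|c^*\|^2\le Ld/2$, and so the root is within squared distance $L^2d\le s_0$ of $\theta^*$. We stop at the first depth $T$ with $d^{2^{-T}}\le1/\eps$, and output the parameters at that depth.

By Claim~\ref{clm:round} and induction, (a) or (b) holds. If $T\ge1$, its minimality gives
\[
\eps^{-T}\le\eps^{-2^{T-1}}<d .
\]
Hence there are at most $d$ nodes at depth $T$ and at most $d$ nodes above it. This proves Theorem~\ref{thm:dens}.\qed

\subsection{Proof of Lemma~\ref{lem:volume}}

We show that a single random ellipsoid contains each point of the union with probability that is not too small. Let $\tau=1/(20KL^4\sqrt s)$, and let $\xi=(X,y)$ be a centered Gaussian parameter with covariance $\tau C$. The matrix $\Sigma=\E[X^2]$ satisfies $\|\Sigma\|\le\tau KL^2$ and $\tr\Sigma\le\tau KL^2s$.

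Fix $x\in S(C,\Delta)$ and $\theta\in\cF(C)$ with $f_x(\theta)\le-\Delta$. The center of $\theta$ satisfies $\|c\|^2\le L^2\|b\|^2\le L^4s$. Consider three events.
\begin{enumerate}
\item By symmetry, $\langle\nabla f_x(\theta),\xi\rangle\le0$ with probability at least $1/2$.

\item Write $X=\sum_jg_jX_j$ with independent standard Gaussians $g_j$. Since $\tr(X_iX_jX_iX_j)\le\tr(X_i^2X_j^2)$, Wick's formula gives
\[
\E\tr X^4\le3\tr\Sigma^2\le3\tau^2K^2L^4s .
\]
So the operator norm of $X$ exceeds $1/(2L)$ with probability at most $48\tau^2K^2L^8s\le1/8$.

\item Let $Y=L^2\|X\|_F^2+L\|y-Xc\|^2$. Using $L\ge2$,
\[
\E Y\le L^2\tau\tr C+2L\,c^\top\Sigma c\le3\tau KL^7s .
\]
So $Y$ exceeds $2L^3\sqrt s$ with probability at most $1/8$.
\end{enumerate}
Put $t=2L^3\sqrt s-\Delta$. By \eqref{eq:breg} and \eqref{eq:bounds}, $\Pr[x\in E(\theta+\xi,t)]\ge1/4$.

The vector $u=\theta-\theta_0$ satisfies $uu^\top\preceq C$. Hence it lies in the range of $C$, and $u^\top C^{+}u\le1$, where $C^+$ is the pseudoinverse. The likelihood ratio of $\theta+\xi$ with respect to $\theta_0+\xi$ therefore has second moment at most $e^{1/\tau}$. By Cauchy--Schwarz,
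\[
\Pr[x\in E(\theta_0+\xi,t)]\ge e^{-1/\tau}/16 .
\]
The random ellipsoid in this inequality does not depend on $x$. Integrating over $x\in S(C,\Delta)$ and using Fact~\ref{fact:vol},
\[
\vol S(C,\Delta)\le16e^{1/\tau+t}V\le V\exp(22KL^4\sqrt s-\Delta).
\]
This proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:cover}}

For each $i$, the set $Q_i=\{\theta-\theta_0:\theta\in\Theta_0,\ f_{x_i}(\theta)\le-\Delta\}$ is compact and convex. Start with $\widehat C=0$. Let $U$ consist of the indices $i$ with $Q_i\ne\emptyset$ and $x_i\notin S(\widehat C,\Delta)$, and solve the convex program
\[
\text{maximize }\sum_{i\in U}t_i\quad\text{subject to}\quad C\in K\cC,\quad t_i\in[0,1],\quad w_i\in t_iQ_i,\quad
\begin{pmatrix}C&w_i\\ w_i^\top&t_i\end{pmatrix}\succeq0 .
\]
If the optimum is at most $\eps n$, stop. Otherwise add $(2/\eps)C$ to $\widehat C$ and repeat.

Any $C\in K\cC$ gives a feasible solution in which $t_i=1$ for each $i\in U$ with $x_i\in S(C,\Delta)$. So the required property holds when we stop.

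If we do not stop, at least $\eps n/2$ indices have $t_i\ge\eps/2$. For each of them, $u_i=w_i/t_i$ lies in $Q_i$ and satisfies $u_iu_i^\top\preceq C/t_i\preceq(2/\eps)C$. These indices leave $U$. Hence there are at most $2/\eps$ updates, and $\widehat C\in(4K/\eps^2)\cC$.

Finally, $\zeta I\in\cC$ for $\zeta=1/(2d^2)$. Replace $\widehat C$ by a rational operator of short description between $\widehat C$ and $\widehat C+\zeta I$.\qed

\subsection{Proof of Theorem~\ref{thm:fast}}\label{sec:fast}

Run the algorithm of Theorem~\ref{thm:dens}. At each output parameter, with scale $s=\Lambda^2/\eps$, add the set $S(\mathsf{Cover}(1,0),0)$ to the list. By Lemma~\ref{lem:volume} its volume is at most $V\exp(O(L^{10}/\eps^{7}))$. In case (b), one of the added sets misses at most $\eps n$ inliers, by \eqref{eq:truth}. So in both cases some set in the list misses at most $3\eps n$ inliers.

Every set in the list is described by $\poly(d,\log(\beta/\eps))$ bits, independently of $n$. Take $n=\poly(d,\beta,1/\eps)$. By Hoeffding's inequality and a union bound, with high probability all such sets, and $E^*$, have empirical mass within $\eps$ of their true mass. Lemma~\ref{lem:norm} now applies.

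For $\beta=1$, run the same algorithm with $\Theta$ restricted to $A=I$. Let $C_b$ be the block of $C$ on the $b$-coordinates, which we may take to be nonzero. Each $x\in S(C,\Delta)$ is of the form $c+v$ with $cc^\top\preceq C_b$ and $\|v\|^2\le d-2\Delta$. Hence for every $\tau>0$,
\[
x^\top(I+\tau C_b)^{-1}x\le\|v\|^2+c^\top(\tau C_b)^+c\le d-2\Delta+1/\tau .
\]
Choose $\tau=(\tr C_b)^{-1/2}$. By Fact~\ref{fact:vol} and $\log\det(I+\tau C_b)\le\tau\tr C_b$, this ellipsoid has volume at most $V\exp(\sqrt{\tr C_b}-\Delta)$. That is within the bound of Lemma~\ref{lem:volume}, so we may output the ellipsoid in place of $S(C,\Delta)$.\qed

\section{A learning algorithm with no loss in volume}

In this section we prove Theorem~\ref{thm:exact}. The sets in Theorem~\ref{thm:dens} are already small enough, so only case (b) needs work. We apply the construction below to every output parameter. Its volume bounds hold for all of them. For coverage, we analyze a parameter with $\dist(\theta_0,\theta^*)^2\le s$, where $s=\Lambda^2/\eps$. As before, $c_0=0$. Write
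\[
f_0(x)=f_x(\theta_0),\quad f^*(x)=f_x(\theta^*),\quad M=4L^2s,\quad E_0=E(\theta_0,M),\quad \cN=\{x:|f_0(x)|\le M\}.
\]
The envelope $E_0$ has volume at most $e^MV$, and $M=\poly(\beta/\eps)$.

\subsection{Covering the inliers outside the shell $\cN$}

\begin{lemma}\label{lem:far}
In polynomial time one can find a set $S_0$, disjoint from $\cN$ and of volume at most $2\eps V$, that contains all but $\eps n$ of the inliers outside $\cN$.
\end{lemma}
\begin{proof}
We extrapolate slightly past the target. Let $t=1/L^2$ and $\theta^+=\theta^*+tu^*$. Then $\theta^+\in\Theta$, since $(2/L)I\preceq A^*\preceq(L/2)I$. Expanding around $\theta^*$ by \eqref{eq:breg},
\[
f_x(\theta^+)+tf_0(x)=(1+t)f^*(x)+\Br(\theta^+,\theta^*)+t\Br(\theta_0,\theta^*).
\]
By \eqref{eq:bounds}, the last term is at most $s$. For $(X,y)=tu^*$ we have $y-Xc^*=tA_0c^*$, so also $\Br(\theta^+,\theta^*)\le t^2L^3s\le s$. Thus every $x\in E^*$ with $f_0(x)>M$ has $f_x(\theta^+)\le2s-tM=-2s$.

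At scale $4s$, all these points lie in $S(4C^*,2s)$, and $4C^*\in4\cC$. Hence $S'=S(\mathsf{Cover}(4,2s),2s)$ contains all but $\eps n$ of the inliers with $f_0>M$. By Lemma~\ref{lem:volume},
\[
\vol S'\le V\exp(880L^4\eps^{-2}\sqrt s-2s)\le e^{-s}V\le\eps V .
\]
By Fact~\ref{fact:vol}, $E(\theta_0,-M)$ also has volume at most $\eps V$. Take $S_0=(S'\cup E(\theta_0,-M))\setminus\cN$.
\end{proof}

If $E_0$ has volume zero, we output $S_0\cup E_0$. From now on we assume that its volume is positive.

\subsection{A polynomial upper bound for the target}

\begin{lemma}\label{lem:poly}
There is a sum-of-squares polynomial $q^*$ of degree $k=\poly(\beta/\eps)$ such that $q^*\ge1$ on $E^*$ and $\int_{\cN}q^*\le(1+3\eps)V$.
\end{lemma}

We use two standard results. In both, $r\ge1$ and the implied constants are absolute.

\begin{fact}[Concentration on the ball; see~\cite{Led01}]\label{fact:conc}
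Under the uniform measure on an ellipsoid with longest semi-axis $R_0$, every $1$-Lipschitz function $\varphi$ satisfies $\|\varphi-\E\varphi\|_r=O(R_0\sqrt{r/d})$.
\end{fact}

\begin{fact}[Carbery and Wright~\cite{CW01}]\label{fact:cw}
Under any log-concave probability measure, every nonzero polynomial $Q$ of degree at most $2$ satisfies $\Pr[|Q|\le\alpha\|Q\|_r]=O(r\sqrt\alpha)$ for all $\alpha>0$.
\end{fact}

We also need univariate cutoffs, which we construct as in~\cite{DGJSV10}.

\begin{claim}\label{clm:cutoff}
Let $\kappa,\ell\ge1$ and $0<w\le1$, and let $J$ be a closed interval, possibly unbounded. There is a sum-of-squares polynomial $u$ of degree $O(\kappa^2\ell^2/w^2)$ such that:
\begin{itemize}
\item[(i)] $u\ge1$ on $J$, and $u(z)\le2+3|z|^{\deg u}$ for all $z$;
\item[(ii)] if $\|Z\|_r\le\kappa\sqrt r$ for all $r\ge1$, then $\big\|\big(u(Z)-\mathbf 1[Z\in J_w]\big)_+\big\|_2\le e^{-\ell}$, where $J_w=J+[-w,w]$.
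\end{itemize}
\end{claim}
\begin{proof}
Let $W=a'\kappa^2\ell/w$ for a large constant $a'$, and let $\zeta=e^{-\ell}/20$. Take the piecewise linear function that equals $3/4$ on $J$ and $1/4$ outside $J_w$. By Jackson's theorem, a polynomial of degree $O(W/w)$ approximates it within $1/8$ on $[-W,W]$. Compose this polynomial with $z\mapsto\Pr[\mathrm{Bin}(N,z)\ge N/2]$, where $N=O(\ell)$.

The result $p$ has degree $O(W\ell/w)$. Within $[-W,W]$ it takes values in $[0,1]$, is at least $1-\zeta$ on $J$, and is at most $\zeta$ outside $J_w$.

Let $j=\lfloor W^2/(64\kappa^2)\rfloor$. For large $a'$ we have $j\ge\deg p$ and $j\ge\ell+5$. Define
\[
u(z)=p(z)^2/(1-\zeta)^2+(z/W)^{2j}.
\]
Then $u\ge1$ on $J$. For $|z|\ge W$, Chebyshev's growth bound gives $|p(z)|\le(2|z|/W)^j$. Hence for all $z$,
\[
u(z)\le\mathbf 1[z\in J_w]+3\zeta+3(2z/W)^{2j}.
\]
This gives (i). It also gives (ii), because $\|(2Z/W)^{2j}\|_2\le(4\kappa\sqrt j/W)^{2j}\le4^{-j}$.
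\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
All expectations refer to the uniform measure $\mu$ on $E_0$. The quadratic $G=f^*-f_0$ need not be subgaussian, so we first cut off the region where its gradient is large. Let
\[
\nu(x)=\|\nabla G(x)\|=\|(A^*-A_0)x-b^*\| .
\]
The longest semi-axis of $E_0$ satisfies $R_0^2\le L(d+d\log L+2M)$. The function $\nu$ is $L$-Lipschitz, and $\E\nu^2\le(R_0^2/d)\|A^*-A_0\|_F^2+\|b^*\|^2$. By Fact~\ref{fact:conc}, there is $\sigma=\poly(\beta/\eps)$ with $\sigma\ge M$ such that
\[
\|\nu\|_r\le\sigma\sqrt r\qquad\text{and}\qquad\|\varphi-\E\varphi\|_r\le\sigma\sqrt r
\]
for all $r\ge1$ and all $1$-Lipschitz $\varphi$.

Put $\ell=\lceil M+\log(3/\eps)\rceil$ and $R=2\sigma\sqrt{2\ell}$. Then
\begin{equation}\label{eq:tail}
\E(\nu/R)^{2\ell}\le4^{-\ell}.
\end{equation}
On the convex set $\cT=\{\nu\le R+1\}$, the function $G$ is $(R+1)$-Lipschitz. Extend it from $\cT$ to an $(R+1)$-Lipschitz function $\widetilde G$ on $\R^d$, and let $m=\E\widetilde G$. The variable $Z=\widetilde G-m+f_0\mathbf 1_{\cN}$ satisfies $\|Z\|_r\le\kappa\sqrt r$ with $\kappa=\sigma(R+2)$. It equals $f^*-m$ on $\cN\cap\cT$.

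Let $u_1$ be given by Claim~\ref{clm:cutoff} with parameters $\kappa$, $\ell$, $w=\eps$ and $J=(-\infty,-m]$. Put $q_1=u_1(f^*-m)$. Then $q_1\ge1$ on $E^*$, and
\begin{equation}\label{eq:q1}
\E[q_1\mathbf 1_{\cN\cap\cT}]\le\mu(f^*\le\eps)+e^{-\ell}.
\end{equation}

Next we bound $q_1$ crudely outside $\cT$. By \eqref{eq:tail} and Markov's inequality, $|G-m|\le4\kappa$ with probability at least $1/2$. So Fact~\ref{fact:cw} gives $\|G-m\|_r=O(r^2\kappa)$. On $\cN$ we have $|f^*-m|\le M+|G-m|$. By Claim~\ref{clm:cutoff}(i), it follows that $\|q_1\mathbf 1_{\cN}\|_2\le e^H$ for some positive $H=\poly(\beta/\eps)$.

Let $u_2$ be given by Claim~\ref{clm:cutoff} with parameters $\sigma$, $\ell+H$, $w=1$ and $J=[-R,R]$. Averaging it with its reflection, we may assume that it is even. Splitting each square into even and odd parts shows that $q_2=u_2(\nu)$ is a sum of terms $P(\nu^2)^2$ and $\nu^2P(\nu^2)^2$. It is therefore a sum-of-squares polynomial in $x$. Define
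\[
q^*=q_1q_2+(\nu/R)^{2\ell}.
\]
This is a sum of squares of degree $\poly(\beta/\eps)$. At a point of $E^*$, the first term is at least $1$ if $\nu\le R$, and the second is at least $1$ otherwise. By Cauchy--Schwarz, \eqref{eq:tail} and \eqref{eq:q1},
\[
\E[q^*\mathbf 1_{\cN}]\le\E[q_1\mathbf 1_{\cN\cap\cT}]+e^H\|(q_2-\mathbf 1_{\cT})_+\|_2+4^{-\ell}\le\mu(f^*\le\eps)+3e^{-\ell}.
\]
Multiplying by $\vol E_0\le e^MV$ and using Fact~\ref{fact:vol}, we get $\int_{\cN}q^*\le e^\eps V+\eps V\le(1+3\eps)V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}\label{sec:round}

\noindent\textbf{Finding a polynomial.}
Maximize $\sum_{x_i\in\cN}\min\{1,q(x_i)\}$ over sum-of-squares polynomials $q$ of degree at most $k$ with $\int_{\cN}q\le(1+3\eps)V$. A linear change of variables turns $\cN$ into a spherical shell or a ball, over which monomials have explicit integrals. So this is a semidefinite program of size $\poly(n,d^k)$. By Lemma~\ref{lem:poly}, its value is at least the number of inliers in $\cN$.

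For an optimal $q$, let $h=\mathbf 1_{\cN}\min\{1,q\}$. The superlevel sets of all such functions form a class of VC dimension $d^{O(k)}$. The set $S_0$ has a short description, as in Section~\ref{sec:fast}. Thus for $n=d^{\poly(\beta/\eps)}$, with high probability,
\begin{equation}\label{eq:soft}
\D(S_0)+\E_{\D}h\ge\D(E^*)-4\eps,\qquad\int h\le(1+3\eps)V .
\end{equation}

\noindent\textbf{Rounding to a set.}
Round $h$ down to a multiple of $\eps$, obtaining $h'$. Cut $E_0$ into $O(e^M/\eps)$ parallel slices, each of volume at most $\eps V$. Partition $\cN$ according to the slice and the value of $h'$. This gives $N=O(e^M/\eps^2)$ cells $P_j$, and $h'$ takes a constant value $h_j'$ on $P_j$.

Using fresh samples from $\D$, estimate each $\D(P_j)$ by $p_j$ to within $\eps/N$. Using uniform samples from $E_0$, estimate each $\vol P_j$ by $v_j$ to within $\eps V/N$. Because $\vol E_0\le e^MV$, this takes $\exp(\poly(\beta/\eps))$ samples. An extra factor $O(\log d)$ makes all estimates in all calls correct with high probability.

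Now solve the fractional knapsack problem
\[
\text{maximize }\sum_jy_jp_j\quad\text{subject to}\quad\sum_jy_jv_j\le(1-5\eps)V,\quad y\in[0,1]^N .
\]
The choice $y_j=(1-9\eps)h'_j$ is feasible, since $\sum_jh'_jv_j\le(1+4\eps)V$. The greedy optimum has at most one fractional coordinate. Let $S_1$ be the union of the cells with $y_j>0$ in that optimum. Then
\[
\vol S_1\le(1-3\eps)V\qquad\text{and}\qquad\D(S_1)\ge\E_{\D}h-12\eps .
\]
The disjoint union $S_0\cup S_1$ has volume at most $(1-\eps)V\le e^{-\eps}V$. By \eqref{eq:soft} its mass is at least $\D(E^*)-16\eps$. Lemma~\ref{lem:norm} with $\Gamma=1$ completes the proof.\qed

\section{Hardness of achieving factor one in fully polynomial time}

We rely on the hardness of agnostically learning halfspaces under Gaussian marginals. Diakonikolas, Kane and Ren~\cite{DKR23} derive the following statement from the subexponential hardness of Learning With Errors; see also Tiegel~\cite{Tie23}.

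\begin{assumption}\label{ass}
Let $\eta=d^{-1/100}$. Given samples $(z,y)\in\R^d\times\{\pm1\}$ with $z$ standard Gaussian, no $\poly(d)$-time algorithm distinguishes the following cases with constant advantage.
\begin{itemize}
\item Null: $y$ is uniform and independent of $z$.
\item Planted: $\Pr[y\ne\mathrm{sign}(v^\top z-t)]\le\frac12-\eta$ for some unit vector $v$ and some $t\in\R$.
\end{itemize}
\end{assumption}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In the planted case,
\[
\E\big[y\mathbf 1[v^\top z\ge t]\big]+\E\big[-y\mathbf 1[v^\top z<t]\big]\ge2\eta .
\]
We run the test below on both $y$ and $-y$, so we may assume that the first term is at least $\eta$. At a cost of $o(\eta)$ we may also assume that $|t|\le\log d$.

\medskip\noindent\emph{The reduction.}
Let $\mu$ be uniform on the unit ball, and let $r_0=1-3/d$. The \emph{inner shell} consists of the radii in $[r_0-d^{-3},r_0]$, and has $\mu$-mass $w=\Theta(d^{-2})$. The \emph{outer shell} is the outermost shell of the ball with the same mass.

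Define $\D$ as follows. With probability $1-2w$, draw from $\mu$ conditioned on avoiding both shells. Otherwise draw $(z,y)$ and output $rz/\|z\|$, where $r$ is the radius of a uniform point of the inner shell if $y=1$, and of the outer shell if $y=-1$. In the null case $\D=\mu$.

\medskip\noindent\emph{A heavy ball in the planted case.}
Let $\alpha=t/\sqrt d$. Let $E^*$ be the ball with center $v/d$ and squared radius $r_0^2-2r_0\alpha/d+1/d^2$. It lies within distance $1-1/d$ of the origin, so it is inside the unit ball and misses the outer shell.

For a unit vector $\omega$ and a radius $r$ in the inner shell,
\[
r\omega\in E^*\iff v^\top\omega\ge\frac{r_0\alpha+d(r^2-r_0^2)/2}{r}=\alpha\pm O(d^{-2}).
\]
With probability $1-d^{-\Omega(\log d)}$ we have $\|z\|=\sqrt d\pm\log d$. So for $\omega=z/\|z\|$, this event differs from $\{v^\top z\ge t\}$ with probability $\widetilde O(d^{-1/2})=o(\eta)$. Taking $r$ to be an independent radius from the inner shell,
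\[
\D(E^*)-\mu(E^*)=w\,\E\big[y\mathbf 1[r\omega\in E^*]\big]\ge w\eta/2 .
\]

\noindent\emph{The test.}
Let $\eps=w\eta/20$, and run the supposed algorithm for every $\delta\in(0,1)$ that is a multiple of $\eps$. In the planted case, one choice has $\delta+\eps\le\D(E^*)<\delta+2\eps$. With probability $0.99$ its output satisfies $\mu(S)\le\mu(E^*)$ and $\D(S)\ge\D(E^*)-2\eps$, and hence $\D(S)-\mu(S)\ge8\eps$. In the null case $\D(S)=\mu(S)$ for every $S$. Since $1/\eps=\poly(d)$, estimating these differences by sampling distinguishes the cases in polynomial time.
\end{proof}

\end{document}
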